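\documentclass{amsart}
\usepackage{amssymb}
\def\Q{{\mathbb Q}}\def\Z{{\mathbb Z}}\def\C{{\mathbb C}}\def\Gm{{\mathbb G}_m}
\def\End{\mathrm{End}}\def\Hom{\mathrm{Hom}}\def\Frac{\mathrm{Frac}}
\def\irr{\mathrm{irr}}\def\ord{\mathrm{ord}}
\def\BB{{\mathfrak B}}\def\EE{{\mathcal E}}\def\TT{{\mathcal T}}
\def\GG{{\mathcal G}}\def\HH{{\mathcal H}}\def\PP{{\mathcal P}}
\def\kk{{\mathbf k}}\def\UU{{\mathbf U}}
\def\cc{{\mathfrak c}}\def\dd{{\mathfrak d}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Superelliptic jacobians of large prime exponent]{Endomorphisms of all superelliptic jacobians of large prime exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

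\begin{abstract}
Let $f$ and $g$ be polynomials without multiple roots over an algebraically closed field of characteristic zero. Let $p$ be a prime that exceeds a bound depending only on their degrees. We prove that the $\Z[\zeta_p]$-linear homomorphisms between the jacobians of $y^p=f(x)$ and $y^p=g(x)$ are rationally spanned by the components of the curves $f(x)=cg(x')$. In particular, for $n\ge3$ and $p>p_0(n)$ we determine all $f$ of degree $n$ for which the endomorphism ring is $\Z[\zeta_p]$. Nothing is assumed about Galois groups, heights or fields of definition.
\end{abstract}

\maketitle

\section{Definitions and statements}\label{one}

Let $K$ be an algebraically closed field of characteristic zero, $f\in K[x]$ a polynomial of degree $n\ge2$ with simple roots, and $p>n$ a prime. We denote by $C_{f,p}$ the smooth projective curve $y^p=f(x)$ and by $J(C_{f,p})$ its jacobian. Fix a primitive $p$th root of unity $\zeta\in K$. The automorphism $\delta_p(x,y)=(x,\zeta y)$ makes $\Z[\zeta_p]$ a subring of $\End(J(C_{f,p}))$.

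Zarhin \cite{Z1} proved that $\End(J(C_{f,p}))=\Z[\zeta_p]$ if $n\ge5$ and the Galois group of $f$ over a field of definition is symmetric or alternating. In \cite{Z2} he treated doubly transitive groups, under a condition on normal subgroups, for all but finitely many $p$ when $n$ is given. Our purpose is to treat \emph{all polynomials}, for all but finitely many $p$ when $n$ is given.

Some homomorphisms exist for an evident reason. Let $g\in K[x]$ have degree $n'\ge2$ and simple roots. For $c\in K^*$ let $\irr(f,cg)$ be the number of irreducible factors of $f(x)-cg(x')$, and put
$$d(f,g)=\sum_{c\in K^*}\bigl(\irr(f,cg)-1\bigr).$$
This sum is at most $(n-1)(n'-1)$ (Lemma \ref{components}). A component $Z$ of the curve $f(x)=cg(x')$ defines the correspondence $\{(x,x')\in Z,\ y=c^{1/p}y'\}$. It induces a homomorphism $u_Z:J(C_{f,p})\to J(C_{g,p})$ that commutes with $\delta_p$. Our main result says that there are no others.

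\begin{thm}\label{main}
For all $n,n'\ge2$ there is a number $p_0(n,n')\ge\max(n,n')$ with the following property. Let $p>p_0(n,n')$ be a prime, and let $f,g\in K[x]$ be arbitrary polynomials of degrees $n,n'$ with simple roots. Then the $\Q(\zeta_p)$-vector space
$$\Hom_{\Z[\zeta_p]}\bigl(J(C_{f,p}),J(C_{g,p})\bigr)\otimes\Q$$
is spanned by the $u_Z$ and has dimension $d(f,g)$.
\end{thm}

\begin{rem}
The point is that $p_0$ is independent of $f$ and $g$. Ulmer \cite{Ul} relates these homomorphisms to the points over $K(t^{1/p})$ of the jacobian of $f(x)=tg(x')$. Dolce and Tropeano \cite{DT} have proved that the Mordell--Weil group of a fixed abelian variety over $\C(t)$ stabilizes in the Kummer tower. These results concern one pair $f,g$ at a time. For one prime at a time, the Zilber--Pink conjecture, of which a proof is announced in \cite{OAI}, asserts the finiteness of maximal atypical loci without identifying them. Theorem \ref{main} describes every fibre of the family, including isolated points of any degree and height. Our proof does not give a value for $p_0$.
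\end{rem}

The eigenvalue $\zeta^{-i}$ of $\delta_p$ on differentials of the first kind has multiplicity $[ni/p]$ for $0<i<p$ \cite{Z1}. It is zero exactly on the set $T=\{1,\dots,[p/n]\}$.

\begin{lem}\label{interval}
Let $p>n\ge3$ and $a\in(\Z/p)^*$. If $aT=T$ then $a=1$. If $a$ preserves $T\cup-T$ then $a=\pm1$.
\end{lem}
\begin{proof}
After changing the sign of $a$ in the second case, we have $a\in T$. If $a\ge2$, the least $i$ with $ai>[p/n]$ lies in $T$, and $ai\le2[p/n]<p-[p/n]$. So $ai\notin T\cup-T$.
\end{proof}

In the rest of this section $n\ge3$ and $p>p_0(n,n)$.

\begin{cor}\label{endo}
We have $\End(J(C_{f,p}))=\Z[\zeta_p]$ if and only if the polynomial $(f(x)-f(x'))/(x-x')$ and all polynomials $f(x)-cf(x')$ with $c\ne0,1$ are irreducible.
\end{cor}
\begin{proof}
The condition says that $d(f,f)=1$. By Theorem \ref{main}, this means that $\Q(\zeta_p)$ is its own centralizer in $\End(J(C_{f,p}))\otimes\Q$. In that case the algebra is central simple over a subfield $F\subset\Q(\zeta_p)$, with maximal subfield $\Q(\zeta_p)$. Hence the multiplicities $[ni/p]$ are invariant under $\mathrm{Gal}(\Q(\zeta_p)/F)$. By Lemma \ref{interval}, $F=\Q(\zeta_p)$.
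\end{proof}

\begin{cor}\label{double}
Suppose that the Galois group of $f(x)-t$ over $K(t)$ is doubly transitive, and that no multiplication by $c\ne1$ permutes the critical values of $f$. Then $\End(J(C_{f,p}))=\Z[\zeta_p]$.
\end{cor}
\begin{proof}
The number $\irr(f,cf)$ is the scalar product of the permutation characters of the covers $f$ and $cf$. Each is the sum of $1$ and an irreducible character. For $c\ne1$ the irreducible characters differ, because the branch points do.
\end{proof}

\begin{ex}
The hypotheses hold if $f$ has $n-1$ distinct critical values with nonzero sum. So the jacobian of $y^p=x^n-x-t$ has endomorphism ring $\Z[\zeta_p]$ for \emph{every} complex $t\ne0$ such that the roots are simple. For $f=x^3+ax+b$ with simple roots, the ring is $\Z[\zeta_p]$ if and only if $ab\ne0$.
\end{ex}

\begin{cor}\label{isog}
Let $f$ have $n-1$ distinct critical values with nonzero sum, and let $\deg g=n$. If $J(C_{f,p})$ and $J(C_{g,p})$ are isogenous, then $g(x)=cf(\alpha x+\beta)$ for some $c,\alpha,\beta\in K$. In particular, the curves are isomorphic.
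\end{cor}
\begin{proof}
Both endomorphism algebras are $\Q(\zeta_p)$, so an isogeny carries $\delta_p$ to some $\delta_p^a$. By Lemma \ref{interval}, $a=1$. Hence $d(f,g)>0$, and the covers $f$ and $cg$ have the same permutation character for some $c$. The monodromy group is $\mathbf S_n$, and an automorphism of $\mathbf S_n$ that preserves transpositions is inner. So the covers are isomorphic.
\end{proof}

Here is the plan of the proof. A homomorphism has a de Rham component for each exponent $s=i/p$, and this component is orthogonal to the holomorphic $2$-forms. We show that it remains orthogonal to them when $s$ is shifted by any integer. This forces the homomorphism to come from fibres of $f(x)/g(x')$. The argument takes place at the prime $3$, where the Frobenius matrix depends continuously on $s$; this is Dwork's Boyarsky principle \cite{Dw}. The main difficulty is that the coefficients of $f$ may be arbitrarily ramified at $3$, and arbitrarily close to a locus with extra endomorphisms.

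Section \ref{twisted} collects facts on twisted cohomology. Section \ref{frob} states the key Theorem \ref{key}, which is proved in Sections \ref{zero} and \ref{det} by a zero estimate and an auxiliary determinant, in the style of Siegel and Shidlovsky. We deduce Theorem \ref{main} in Section \ref{proofm} and discuss Hodge groups in Section \ref{compl}.

The use of Mellin transforms follows Loeser--Sabbah \cite{LS} and Katz \cite{Ka}. The disc of Section \ref{frob} is that of Breuil and Kisin \cite{Ki}. In Section \ref{zero}, Step 2 is modelled on arguments of Langton and Kempf--Ness. Step 4 is related to the drop of dimension along chains of Frobenius maps in \cite{DT}.

\section{Twisted de Rham cohomology}\label{twisted}

Let $F$ be a field of characteristic zero. We call $h=\kappa\prod_j(x-b_j)^{k_j}\in F(x)$ \emph{admissible} if $\kappa\ne0$, the $b_j\in F$ are distinct and at least two in number, and the $k_j$ are nonzero integers of the same sign. Put $k_\infty=-\sum k_j$. A product $h=h_1(x_1)\cdots h_d(x_d)$ of such functions is also called admissible. Let $X_h\subset\mathbb A^d$ be the complement of its zeros and poles.

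Let $M(h)$ be the cohomology in degree $d$ of the complex $\Omega^\bullet(X_h)\otimes F(s)$ with differential $d+s\,dh/h$. A value $\sigma$ of $s$ is \emph{resonant} if some $k_j\sigma$ or $k_\infty\sigma$ is an integer. For other $\sigma$ we define $M(h)_\sigma$ in the same way. We use the following standard facts; see \cite{AK}.

\begin{itemize}
\item[(a)] We have $M(h)=\bigotimes M(h_a)$. For $d=1$ the forms $\omega_j=dx/(x-b_j)$, with one omitted, are a basis of $M(h)$ and of each $M(h)_\sigma$. Coordinates always refer to these bases and their products. Over $\C$, the space $M(h)_\sigma$ is the cohomology of a rank one local system on $X_h$, and the map to it from cohomology with compact supports is bijective.

\item[(b)] If $p>|k_\infty|$ for each factor and $0<i<p$, then $\omega\mapsto(y_1\cdots y_d)^i\omega$ identifies $M(h)_{i/p}$ with an eigenspace in the tensor product of the $H^1_{dR}$ of the complete curves $y_a^p=h_a$.

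\item[(c)] The operator $\tau\omega(s)=h\,\omega(s+1)$ makes $M(h)$ a difference module over $F(s)$. It specializes to isomorphisms $\tau:M(h)_{\sigma+1}\to M(h)_\sigma$.

\item[(d)] There is a perfect pairing of difference modules between $M(h)$ and $M(1/h)$. Under (b) it is a multiple of the cup product. For $d=1$ it is $\langle\omega,\omega'\rangle=\sum_P\mathrm{Res}_P(\psi_P\omega)$. Here $P$ runs over the $b_j$ and $\infty$, and $\psi_P$ is the Laurent series with $d\psi_P-s\psi_P\,dh/h=\omega'$. Its matrix is $s^{-1}$ times an invertible rational matrix.

\item[(e)] For $d=1$ the Gauss--Manin connection has the matrix
$$s\Bigl(d\log\kappa+\sum A_{jk}\,d\log(b_j-b_k)\Bigr),$$
where the $A_{jk}$ are constant rational matrices. Over a $\Q$-algebra in which the parameters of $h$ and $h'$ differ by nilpotents, parallel transport $M(h)\to M(h')$ is $\omega\mapsto(h/h')^s\omega$. It is rational in $s$, has only resonant poles, and commutes with $\tau$.
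\end{itemize}

From now on, until Section \ref{compl}, $\ell=3$. Fix a bound $k_{\max}$ for the $|k_\infty|$, and put
$$S_B=\{s\in\Z_\ell:\ |ks-j|_\ell\ge B^{-1}(1+|j|)^{-2}\text{ for all }j\in\Z,\ 1\le k\le k_{\max}\}.$$
These sets are compact. Their union is stable under $s\mapsto\ell^js-a$ for $j\ge0$, $a\in\Z$.

\begin{lem}\label{reduce}
Let $d=1$, $m\ge1$, $0\le a\le m$ and $|m_j|\le m$. Each coordinate of the form $x^a\prod(x-b_j)^{m_j}dx$ is a polynomial of degree $O(m)$ in the $b_j$ and the $(b_j-b_k)^{-1}$. Its coefficients lie in $\Q(s)$, have only resonant poles, and have $\ell$-adic absolute value $O(Bm^2)$ on $S_B$.
\end{lem}
\begin{proof}
By (d) it suffices to pair the form with the $\omega_k$. For this we need $O(m)$ terms of $\psi_P=h^s\int h^{-s}\omega_k$. The binomial series for $h^{\pm s}$ have coefficients that are integral on $\Z_\ell$. The integration divides each term by a single factor $j-k_Ps$ with $j=O(m)$.
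\end{proof}

Let $Z=\{h=1\}\subset X_h$. On the formal neighborhood of $Z$, multiplication by $h^{-s}$ identifies the usual de Rham complex with the twisted one. This gives a map
$$\mathrm{cl}:H^d_Z(X_h)\longrightarrow M(h)^\tau$$
from de Rham cohomology with supports to the $\tau$-invariants.

\begin{rem}\label{support}
A class $\alpha\in H^d_Z(X_h)$ pulls back to a class on the product of the affine curves $y_a^p=h_a$ with support in $\{y_1\cdots y_d=1\}$. Its component in $M(h)_{i/p}$ is $p^{-1}\mathrm{cl}(\alpha)(i/p)$. Indeed, over the formal neighborhood of $Z$ the characteristic function of this support is $p^{-1}\sum_{i=0}^{p-1}(y_1\cdots y_d)^ih^{-i/p}$.
\end{rem}

\begin{lem}\label{ss}
If $F$ is algebraically closed, then $M(h)$ is a semisimple difference module and $\mathrm{cl}$ is surjective.
\end{lem}
\begin{proof}
We may assume that $F=\C$. For a holonomic $D$-module $\PP$ on $\Gm$, let $s$ act as $-t\partial_t$ and $\tau$ as $t$. Its Mellin transform $F(s)\otimes_{F[s]}\PP$ is an Ore localization. So the transform is exact, takes simple modules to simple modules or to zero, and distinguishes the simple modules that it does not kill. The punctual module $\delta_c$ at $t=c$ goes to the rank one module with a generator on which $\tau=c$.

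Extend $h$ to a projective morphism $\bar h:\bar X\to\Gm$ with $\bar X$ smooth. The twisted cohomology of $\bar X$ in degree $d$ is the transform of $\PP=\HH^0\bar h_+\mathcal O$. It maps onto $M(h)$, because the map from compact supports in (a) factors through it. By the decomposition theorem \cite{BBD}, $\bar h_+\mathcal O$ is a direct sum of shifted simple modules. Hence $M(h)$ is semisimple, and its trivial summands come from the summands $\delta_1$ of $\PP$. These lie in the image of cohomology with supports in $\bar h^{-1}(1)$. Restriction to $X_h$ gives the second assertion.
\end{proof}

\section{Frobenius structures}\label{frob}

Fix a nonprincipal ultrafilter on the set of primes $p$. An \emph{internal} object is a family of objects indexed by $p$, modulo the ultrafilter. It is \emph{standard} if it does not depend on $p$. Constants $C$ and implied constants are standard. Let $\Omega$ be the ultrapower of $\overline\Q_\ell$. An element is \emph{finite} if its absolute value has a standard bound, and \emph{infinitesimal} if its absolute value tends to $0$. Let $\kk$ be a maximal subfield of the ring of finite elements. This valuation ring has residue characteristic zero. So $\kk$ is algebraically closed, and every finite element is infinitesimally close to an element of $\kk$. We write $S_B^*$ for the ultrapower of $S_B$, and $\bar s\in S_B$ for the limit of $s\in S_B^*$.

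An \emph{index} is an internal integer $i$ with $0<i<p$. We put $s_i=i/p$, and multiply indices by $\ell$ modulo $p$. Normalized counting measure extends to a countably additive measure on indices, the Loeb measure. The same holds for tuples of indices, and Fubini's theorem is valid \cite{Cu}. The map $i\mapsto\bar s_i$ carries Loeb measure to Haar measure on $\Z_\ell$.

Let $B(i)$ be the least positive integer $B$ with $s_i\in S_B$. Then, uniformly in $p$ and $B$,
\begin{equation}\label{dioph}
\#\{i:B(i)>B\}=O(p/B).
\end{equation}
Indeed, if the inequality for $(k,j)$ fails, a power of $\ell$ exceeding $B(1+|j|)^2$ divides $ki-jp\neq0$. This forces $1+|j|<kp/B$, and leaves $O(1+p/(B(1+|j|)^2))$ values of $i$. In particular, $B(i)$ is finite for almost all $i$.

\begin{defn}
Fix finite tuples $X,\varepsilon$ of variables and a point $\chi$ with coordinates in $\Omega$, where $|\chi(X)|\le1$ and $\chi(\varepsilon)$ is infinitesimal. A map $\xi:\bigcup S_B\to\Q_\ell\langle X,\varepsilon\rangle$ to the Tate algebra is a \emph{quasirational series} if it is bounded on each $S_B$ and, modulo each power of $(\varepsilon)$, is a finite sum $\sum q_j(s)\xi_j$. Here the $\xi_j$ are constant, and the $q_j\in\Q(s)$ have only resonant poles. A \emph{quasirational function} on $\bigcup S_B^*$ is an $\Omega$-linear combination of functions $s\mapsto\chi(\xi(s))$.
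\end{defn}

Take finitely many admissible functions $h$ of two variables over $\kk$, divided into groups labelled by $\nu$. Let $M_\nu$ be the direct sum of the $M(h)$ in the group $\nu$. Put $M=\bigoplus M_\nu$, and let $N$ be its rank.

The curves $y_a^p=h_a$ have stable reduction of compact type: the cover is tame, and it is totally ramified at each node because no partial sum of the $k_j$ is divisible by $p$. Let $L$ be a large enough internal finite extension of $\Q_\ell$, with maximal unramified subfield $L_0$. The Berthelot--Ogus isomorphism \cite{BO} for the jacobians gives $M_{s_i}\otimes L=D_i\otimes_{L_0}L$. Crystalline Frobenius gives semilinear bijections $\varphi:D_i\to D_{\ell i}$.

\begin{thm}\label{key}
Let $U_i=(U_{i,\nu})_\nu\in D_i$ be an internal family with $\varphi U_i=\ell U_{\ell i}$. Let $\varpi_\nu\in\Omega^*$ be such that the valuations of the $\varpi_\nu^p$ differ pairwise by infinite amounts. Let $\lambda_\nu$ be a linear form on $M_\nu$ whose coordinates are quasirational functions. Suppose that
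\begin{equation}\label{relation}
\sum_\nu\varpi_\nu^i\,\lambda_\nu(s_i)\,U_{i,\nu}=0
\end{equation}
whenever $B(i)$ is finite and $i/p$ lies in a given standard open interval $I\subset(0,1)$.

Then there are difference submodules $N_\nu\subset M_\nu\otimes\Omega(s)$ such that $U_{i,\nu}\in N_\nu(s_i)$ for almost all $i$ and such that, for each $B$, the form $\lambda_\nu(s)$ vanishes on $N_\nu(s)$ for all but finitely many $s\in S_B^*$.
\end{thm}

The rest of this section prepares the proof. Choose a finitely generated field $k\subset\kk$ over which the $h$ are defined and the $M_\nu$ split into absolutely simple modules. Enlarge $L$ to contain $k$, the $\varpi_\nu$, the coordinates of $\chi$, and all $p$th roots of the $\kappa$ and the $b_j-b_k$. After a standard rescaling of the variables we have $|b_j|\le1$.

Let $O_0$ be the ring of integers of $L_0$. Let $\pi$ be a uniformizer of $L$, and $E(z)\in O_0[z]$ its minimal polynomial. Its degree $e$ may be infinite. For standard $\rho\in[1/\ell,1)$, let $|\cdot|_\rho$ be the Gauss norm at $|z|=\rho^{1/e}$, and $F_\rho$ the completion of $L_0(z)$. The rule $\varphi(z)=z^\ell$ extends Frobenius to an isometry $F_\rho\to F_{\rho^{1/\ell}}$.

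Let $\BB$ be the ring of series $\sum_{j\ge0}a_jE^j$, where $j$ is standard and $a_j\in L_0[z]$ is an internal polynomial of degree $<e$. It is a complete discrete valuation ring with residue field $L$. By Hensel's lemma it is canonically an $L$-algebra. Let $\BB^+$ be the subring in which all $a_j(\pi)$ are finite. Let $A$ be its quotient by the ideal in which all $a_j(\pi)$ are infinitesimal. Then $A$ is a complete discrete valuation ring with uniformizer $E$ and residue characteristic zero. We write $\ord$ for its valuation. We put $A_m=A/E^m$, write $A_m(s)$ for the localization of $A_m[s]$ at $(E)$, and define $\BB_m(s)$ likewise.

Call an internal Laurent series $G(z)$ \emph{tame} if some $z^{Ce}G$ is holomorphic on $|z|<1$ and all $|G|_\rho$ are finite. By the maximum principle it suffices to consider $\rho$ near $1$. For holomorphic $G=\sum a_jE^j$, Weierstrass division shows that $|G|_\rho$ equals $\max_j|a_j(\pi)|\rho^j$ up to a factor at most $\ell$. So tame series map to $\BB^+$. Moreover, for tame $G$ and any one $\rho$,
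\begin{equation}\label{identity}
|G|_\rho\text{ is infinitesimal}\iff G\text{ maps to }0\text{ in }A,
\end{equation}
since finiteness at a larger radius controls the tail of the series.

Lift the $b_j$ and $\kappa$ to series in $z$ by replacing $\pi$ by $z$ in their Teichm\"uller expansions. We get functions $\tilde h$. Each $\tilde b_j-\tilde b_k$ and each $\tilde\kappa$ is a unit of $O_0[[z]]$ times $z^a$, where $p\mid a$. We have $a=O(e)$, because nonzero elements of $\kk$ and their inverses are finite. The curves $y_a^p=\tilde h_a$ extend, as admissible covers, to curves of compact type over $O_0[[z]]$. So their jacobians extend to abelian schemes.

By Dwork's trick, each element of $D_i$ extends to a horizontal section of $\bigoplus M(\tilde h)_{s_i}$ on the open disc. This extension commutes with Frobenius, and evaluation at $z=\pi$ is the Berthelot--Ogus isomorphism. The coordinates are holomorphic except for a pole at $0$. That pole has order $O(e)$, because by (e) the residue of the connection is a rational matrix with entries of size $O(e)$.

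\begin{lem}\label{boy}
There is a standard $\rho_0<1$ with the following property. Let $q=\ell^j$, $a\in\Z$ and $\rho\in[\rho_0,1)$ be standard. For $s\in S_B^*$ there are matrices $\Phi_{q,a}(s)$ over $F_{\rho^{1/q}}$ such that:
\begin{itemize}
\item[(i)] $|\Phi_{q,a}(s)|\le CB^C$, and for standard $B$ an infinitesimal change of $s$ in $S_B^*$ changes $\Phi_{q,a}(s)$ infinitesimally;
\item[(ii)] $\Phi_{q,a+1}(s)=\tau\,\Phi_{q,a}(s)$, where $\tau$ goes from the exponent $qs-a$ to $qs-a-1$;
\item[(iii)] if $a=[qi/p]$, then $\varphi^j:D_i\to D_{qi}$ acts on coordinates by $v\mapsto\Phi_{q,a}(s_i)\varphi^j(v)$, and $\Phi_{q,a}(s_i)^{-1}$ is finite when $B(i)$ is.
\end{itemize}
\end{lem}
\begin{proof}
It suffices to treat one variable. Put $\varphi(x)=x^\ell$, and consider
$$\omega\longmapsto\tilde h^a\,\bigl(\varphi^j\tilde h/\tilde h^q\bigr)^s\,\varphi^j\omega,$$
a map from the exponent $s$ to the exponent $qs-a$. We have
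$$\varphi^j\tilde h/\tilde h^q=(1+\ell w)\prod_b\bigl(1+\ell P_b(x)(x-\tilde b)^{-q}\bigr)^{k_b},$$
with $w\in O_0[[z]]$ and $P_b\in O_0[[z]][x]$ of degree $<q$. Expand the image of a basis form in powers of $\ell$, and reduce each term by Lemma \ref{reduce}. The $m$th term has poles of order $O(qm+q+|a|)$. At the radius $\rho^{1/q}$ the differences of the $\tilde b$ have norm at least $\rho^{C/q}$. So the coordinates of this term are $O(B(m+1)^2\ell^{-m}\rho^{-C'm})$, with $C'$ independent of $q$. For $\rho$ near $1$ the sum converges uniformly on $S_B$, and its terms are rational in $s$. This defines $\Phi_{q,a}$ and gives (i) and (ii).

For $s=i/p$ the map is the Monsky--Washnitzer Frobenius of the affine curve over the $\ell$-adic completion of $O_0((z))$. Its matrix is therefore the crystalline one. Frobenius multiplies the cup product by $q$. So (d) expresses the inverse matrix through the corresponding matrix for $1/h$, which is finite.
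\end{proof}

Let $\EE=\prod_\nu\End_\tau(M_\nu)$. It is a product of matrix algebras over $k$.

\begin{lem}\label{crys}
The space $\EE\otimes_kL$ has an $L_0$-form $\EE_0$ that preserves every $D_i$ and is stable under conjugation by $\varphi$. The slopes of $\EE_0$ lie in $[-2,2]$.
\end{lem}
\begin{proof}
By (d), $\Hom_\tau(M(h),M(h'))=M(h'/h)^\tau$, where $h'/h$ is a function of four variables. Specialization at all the $s_i$ is injective on this space. By Lemma \ref{ss} and Remark \ref{support}, its image is the image of a geometric map from $H^4_Z(X_{h'/h})$ to a tensor product of the $H^1$ of four curves. The same map exists in $\ell$-adic \'etale cohomology. The de Rham comparison isomorphism is functorial for cohomology with supports, and is compatible with the crystalline one \cite{Be,DN}. So the image is $D_{dR}$ of a subrepresentation of a crystalline representation. It therefore comes from a $\varphi$-stable $L_0$-subspace of $\End(\bigoplus D_i)$.
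\end{proof}

\section{A zero estimate}\label{zero}

Fix a standard integer $j_0$. A \emph{cylinder} is an interval $(a\ell^{-j_0},(a+1)\ell^{-j_0})\subset(0,1)$ with $a\in\Z$. The next statement does not use the relation \eqref{relation}.

\begin{prop}\label{est}
There are difference submodules $N_\nu\subset M_\nu\otimes L(s)$ with chosen bases, a set $\TT$ of indices of full measure, and standard integers $m_0,B_0$ with the following properties. For $i\in\TT$ we have $U_{i,\nu}\in N_\nu(s_i)$. There are also vectors $Y_{i,\nu}$ over $\BB$ and $W_{i,\nu}$ over $\BB^+$, of length the rank of $N_\nu$, such that:
\begin{itemize}
\item[(i)] modulo each $E^m$ we have $Y_{i,\nu}=\theta_\nu(s_i)U_{i,\nu}$, where $\theta_\nu$ is a matrix over $\BB_m(s)$ congruent to $1$ modulo $E$, and $U_{i,\nu}$ has coordinates in $L\subset\BB$;
\item[(ii)] $W_{i,\nu}=w_i\Gamma_\nu Y_{i,\nu}$, where $w_i\in L_0^*$ and $\Gamma_\nu$ is a matrix over $\BB$;
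\item[(iii)] given $\nu$, a cylinder, and a row $\mu$ over $A_{m_0}(s)$ that is nonzero modulo $E$, there is $i\in\TT$ with $i/p$ in the cylinder and $B(i)\le B_0$, such that $\mu(\bar s_i)W_{i,\nu}$ is defined and nonzero in $A_{m_0}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\mathfrak a\subset\EE_0$ be the subspace that kills almost all $U_i$. It is stable under $\varphi$. The indices with $\mathfrak aU_i\ne0$ form an internal null set, stable under multiplication by $\ell$, and we discard them. Put $\Lambda_0=\EE_0/\mathfrak a$ and $r=\dim\Lambda_0$; we may assume $r>0$. Fix a basis of $\Lambda_0$. Let $\UU_i$ be the $N\times r$ matrix whose columns are the horizontal sections $\alpha U_i$, for $\alpha$ in this basis.

\emph{Step 1. Growth of minors.}
Let $P(i_1,\dots,i_r)$ be the vector of all determinants formed by taking one row from each $\UU_{i_b}$. No nonzero element of $\Lambda_0$ kills almost all $U_i$. By choosing rows successively and using Fubini's theorem, we see that $P\ne0$ on a set of tuples of measure $\beta>0$. This set is internal and stable under multiplication by $\ell$.

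By Lemma \ref{crys}, the determinant of $\varphi$ on $\Lambda_0$ has finite valuation. So Lemma \ref{boy} gives, for $\rho\ge\rho_0$,
$$\log|P(\ell i_1,\dots,\ell i_r)|_{\rho^{1/\ell}}\le\log|P(i_1,\dots,i_r)|_\rho+C+C\sum_b\log B(i_b).$$
Sum over the tuples with $P\ne0$ and use \eqref{dioph}. We find that the mean of $\log(|P|_{\rho^{1/\ell}}/|P|_\rho)$ is bounded above. Each term is bounded below, by the maximum principle. Hence, for almost all such tuples, $|P|_\rho/|P|_{\rho_0}$ is finite for every standard $\rho\ge\rho_0$.

\emph{Step 2. Choice of a lattice.}
Consider lattices $\Lambda\subset\Lambda_0\otimes F_{\rho_0}$. Let $|\UU_i|_\Lambda$ be the operator norm, and $\mathrm{vol}\,\Lambda$ the norm of the determinant of a basis. The mean, over the tuples with $P\ne0$, of
$$\sum_b\log_\ell|\UU_{i_b}|_\Lambda-\log_\ell\mathrm{vol}\,\Lambda$$
is at least the mean of $\log_\ell|P|_{\rho_0}$. Choose $\Lambda$ so that it is within $1/2$ of its infimum.

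For every primitive $v\in\Lambda$, the indices with $|\UU_iv|>|\UU_i|_\Lambda/\ell$ then have measure at least $\beta/4r$. Otherwise, adjoining $v/\ell$ to $\Lambda$ would lower the mean by more than $1/2$. Choose powers $w_i$ of $\ell$ with $1/\ell<|w_i\UU_i|_\Lambda\le1$, taking $w_i=1$ if $\UU_i=0$. Select rows successively, each time using a primitive $v$ killed by the earlier rows. We get a set of tuples of positive measure for which some rows of the $w_{i_b}\UU_{i_b}$ have a noninfinitesimal determinant on $\Lambda$.

\emph{Step 3. Tame matrices.}
By Fubini's theorem, we can fix one of these tuples so that, for almost all $i$, each tuple obtained by replacing an entry by $i$ has $P=0$ or satisfies the conclusion of Step 1. Let $G_0$ be the matrix of the chosen rows. Let $G$ be its adjugate, multiplied by a power of $\ell$ whose norm is comparable to $|\det G_0|_{\rho_0}^{-1}$. Then $G$ differs from a basis of $\Lambda$ by a finite matrix with finite inverse.

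Put $V_i=w_i\UU_iG$. By Cramer's rule, each entry of $V_i$ is a coordinate of a constant multiple of some $P(i_1,\dots,i,\dots,i_r)$. That multiple is finite at $\rho_0$. By Step 1, $V_i$ is tame for $i$ in a set $\TT_0$ of full measure. We take $\TT_0$ to be a countable union of internal sets on which $B(i)$ is bounded.

For $q=\ell^J$ and $i\in\TT_0$, put
$$V^{(J)}_{qi}=\Phi_{q,[qi/p]}(s_i)\,\varphi^J(V_i).$$
These matrices are defined on $\TT_J=q\TT_0$ and are tame. They again have the form $w_i\UU_iG$, with other $w_i$ and $G$. Call a tuple of indices \emph{independent} at level $J$ if some minor, with one row from each $V^{(J)}_{i_b}$, is nonzero in $A$. By Step 2, \eqref{identity} and Lemma \ref{boy}(iii), these tuples have a measure $\beta_1>0$ that does not depend on $J$.

\emph{Step 4. Invariance under shifts.}
Put $\rho_J=\rho_0^{1/\ell^J}$. For $s\in\Z_\ell$, consider the matrices $V_i^{(J)}$ with $i\in\TT_J$ and $\bar s_i=s$, as vectors of length $Nr$. Let $\HH_J(s)$ be their span over the field of finite elements of $F_{\rho_J}$ modulo infinitesimals, and $d_J(s)$ its dimension. By \eqref{identity}, ranks of families of tame vectors may equally be computed over $\Frac A$. Each set $\{d_J\ge d\}$ is a countable union of closed sets, by countable saturation of ultraproducts. So $d_J$ is measurable.

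Let $q=\ell^j$. The map $(s,a)\mapsto qs-a$ is a measure preserving bijection from $\Z_\ell\times\{0,\dots,q-1\}$ onto $\Z_\ell$, and $s_{qi}=qs_i-[qi/p]$. Therefore $\HH_{J+j}(qs-a)$ is the span of the image, under $\Phi_{q,a}(s)\varphi^j$, of the subspace of $\HH_J(s)$ generated by the indices with $[qi/p]=a$. In particular,
\begin{equation}\label{drop}
d_{J+j}(qs-a)\le d_J(s).
\end{equation}
When equality holds, those indices already span $\HH_J(s)$, and $\HH_{J+j}(qs-a)$ is spanned by $\Phi_{q,a}(s)\varphi^j\HH_J(s)$.

The integrals $\int d_J$ decrease, so they converge. Given $\eta>0$, choose $J_1$ with $\int d_{J_1}$ within $\eta$ of the limit. For $J\ge J_1$ and any $j$, equality in \eqref{drop} then fails on a set of measure at most $\eta$. Choose $j$ with $N/\ell^j<\eta$ and put $J=J_1+j$. We compare the levels $J_1$ and $J$, using Lemma \ref{boy}(ii) for $a,a-1,\dots,a-N$. We also compare the levels $J$ and $J+j_0$. If $\eta$ is small, we obtain a Borel set $\Sigma\subset\Z_\ell$ of measure $>1-\beta_1/r$ such that, for $s\in\Sigma$ and $0\le m\le N$,
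\begin{equation}\label{shift}
\tau^{-m}\HH_J(s)=\HH_J(s+m),\text{ and the indices in any one cylinder span it.}
\end{equation}
From now on $V_i=V_i^{(J)}=w_i\UU_iG$ and $\TT=\TT_J$. Put $\GG=\{i\in\TT:\bar s_i\in\Sigma\}$. The independent tuples in $\GG^r$ have positive measure. So the $r$ columns of $V_i$, as functions on $\GG$ modulo null sets, are linearly independent over $\Frac A$.

\emph{Step 5. Simple components.}
Write $M=\bigoplus_jM_j^{y_j}$ with $M_j$ absolutely simple. Here a label $j$ consists of a group $\nu$ and an isomorphism class occurring in $M_\nu$. The space $\mathfrak a\otimes L$ consists of all elements of $\EE\otimes L$ that kill almost all $U_i$, so it is a left ideal. Let $\bigoplus N_\nu\cong\bigoplus M_j^{r_j}\otimes L(s)$ be the submodule that it kills. Then $r=\sum r_jy_j$. Let $U_i^{j,b}\in M_{j,s_i}\otimes L$, for $1\le b\le r_j$, be the components of $U_i$. Here and below we discard finitely many values of $\bar s_i$, and their integer translates, to avoid poles.

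Lift a transcendence basis of $k$ and apply Hensel's lemma. This gives a homomorphism $\iota:k\to\BB^+$ that lifts $k\subset L$. We now have three lifts of each $h$ to $\BB$: the canonical one, $\tilde h$, and $\iota(h)$. By (e), parallel transport identifies their difference modules modulo each $E^m$. The transport between the last two has coefficients in $\BB^+$. The expansion at $E$ of a horizontal section is the transport of its value at $\pi$.

Let $\theta_j$ be a diagonal block, of type $M_j$, of the transport from the canonical lift to the lift $\iota$. It is congruent to $1$ modulo $E$, so it is an isomorphism onto $\iota(M_j)$. Let $Y_{i,\nu}$ consist of the $\theta_j(s_i)U_i^{j,b}$ with $j$ in the group $\nu$. This gives (i).

Transport the columns of $V_i$ to $\iota(M)$, and project them to the $y_j$ copies of $\iota(M_j)$. We get functions of $i$ with coordinates in $\BB^+$. Each is $w_i$ times the image of $U_i$ under a morphism of difference modules. By Schur's lemma, it is $w_i$ times a fixed $\BB$-linear combination of the $r_j$ functions $\theta_jU_i^{j,b}$. So at most $r_j$ of their reductions are independent over $\Frac A$, as functions on $\GG$ modulo null sets. The $r=\sum r_jy_j$ columns are independent, so exactly $r_j$ of them are. Choose such functions $W_i^{j,b}$, and let them form $W_{i,\nu}$. This gives (ii).

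By choosing rows successively once more, we find for each $j$ a set of tuples in $\GG^{r_j}$ of positive measure on which a minor of the $W_i^{j,b}$ has bounded order. Hence there are $C_1$ and $\beta_2>0$ such that, for all $j$ and all primitive $v\in A^{r_j}$,
\begin{equation}\label{nondeg}
\ord\sum_bv_bW_i^{j,b}\le C_1\quad\text{on a subset of $\GG$ of measure at least }\beta_2.
\end{equation}

\emph{Step 6. Proof of} (iii).
The vector $W_i$ is the image of $V_i$ under a map that commutes with $\tau$. So, by \eqref{shift}, for $i\in\GG$, $0\le m\le N$ and each cylinder, $\tau^{-m}W_i$ is a $\Frac A$-linear combination of vectors $W_{i'}$ with $\bar s_{i'}=\bar s_i+m$ and $i'/p$ in that cylinder. Let $\GG_C$ be the set of $i$ for which this can be done with $B(i')\le C$ and coefficients of order $\ge-C$. These sets increase to $\GG$. Choose $C$ so that the outer measure of $\GG_C$ is within $\beta_2/2$ of the measure of $\GG$. Put $B_0=C$ and $m_0=C+C_1+1$.

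Suppose that $\mu$ violates (iii). Then, apart from finitely many values of $\bar s_i$, the forms $\mu(s+m)\tau^{-m}$ with $0\le m\le N$ kill $W_{i,\nu}$ modulo $E^{C_1+1}$ for $i\in\GG_C$. Let $\mathcal N$ be the difference module over $A_{C_1+1}(s)$ generated by $\mu$. It is a submodule of a free module of rank at most $N$ over a principal local ring. So $\mathcal N/E\mathcal N$ is a cyclic difference module of dimension at most $N$. By Nakayama's lemma, the forms above span $\mathcal N$.

Choose a coefficient field of $A$ that contains $\iota(k)$. The $M_j$ in the group $\nu$ are absolutely simple and pairwise nonisomorphic. Hence $\mathcal N=\bigoplus M_j^\vee\otimes\mathcal N_j$ for subspaces $\mathcal N_j\subset A_{C_1+1}^{r_j}$. Since $\mu$ is nonzero modulo $E$, some $\mathcal N_j$ contains a primitive vector $v$. Then $\ord\sum v_bW_i^{j,b}>C_1$ for almost all $i\in\GG_C$. This contradicts \eqref{nondeg}.
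\end{proof}

\section{An auxiliary determinant}\label{det}

Let $R$ be the quotient of $\Q_\ell\langle X,\varepsilon\rangle$ by the kernel of $\chi$. It is an affinoid domain, embedded in $L$. Suppose that we lift the coordinates of $\chi$ to $\BB^+$. Modulo $E^m$, each lift is an element of $O_0[z]$ plus a finite nilpotent. So Taylor's formula defines a homomorphism $\tilde\chi:\Q_\ell\langle X,\varepsilon\rangle\to\BB^+$, which has a standard bound modulo each $E^m$. In the $L$-algebra $\BB$ we have
\begin{equation}\label{taylor}
\chi(\xi)=\sum_\alpha\tilde\chi(\partial^\alpha\xi)\,(\chi-\tilde\chi)^\alpha/\alpha!,
\end{equation}
where $\chi-\tilde\chi$ is the vector of differences of coordinates. If $\tilde\chi$ factors through $R$, it extends to $\Frac R\to\BB$.

\begin{lem}\label{lift}
Given finitely many elements of $\Frac R$ that are finite at $\chi$, there is a lift $\tilde\chi$ that factors through $R$ and sends them to $\BB^+$.
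\end{lem}
\begin{proof}
Adjoin these elements to $R$ and resolve the singularities of the resulting excellent scheme \cite{Te}. The elements of $\Frac R$ that are finite at $\chi$ form a valuation ring, which has a center on the resolution. So it contains a regular ring $R'=\Q_\ell\langle X,\varepsilon\rangle[X']/\mathfrak p$ that contains the given elements. By the jacobian criterion, $\mathfrak p/\mathfrak p^2$ is a direct summand of the free $R'$-module on $dX,d\varepsilon,dX'$. Suppose that $\chi:R'\to\BB^+/E$ has been lifted modulo $E^m$. Arbitrary lifts of the variables give an $R'$-linear map $\mathfrak p/\mathfrak p^2\to E^m\BB^+/E^{m+1}\BB^+$. Extend it to the free module and subtract its values from the lifts. This gives a lift modulo $E^{m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
The valuation of $\varpi_\nu^i$ is a linear function of $i/p$, and the slopes differ by infinite amounts. Order the $\nu$ by slope. Choose powers $\gamma_\nu$ of $\ell$ so that the graphs for consecutive $\gamma_\nu\varpi_\nu^i$ cross, up to infinitesimals, at distinct standard points of $I$, arranged so that each graph is lowest on a subinterval. For a large $j_0$ there are then cylinders $I_\nu\subset I$ on which $\gamma_{\nu'}\varpi_{\nu'}^i/\gamma_\nu\varpi_\nu^i$ is infinitesimal for all $\nu'\ne\nu$.

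Apply Proposition \ref{est}. Let $S=S_B$, where $B\ge B_0$ is so large that $S$ is infinite. Put $m_1=2m_0N+1$. Lift $\varpi_\nu$ to $\tilde\varpi_\nu$, a power of $z$ times a unit of $O_0[[z]]$. For $i\in\TT$ with $i/p\in I_\nu$ and $B(i)\le B$, put
$$Z_i=\Bigl(\frac{\gamma_{\nu'}\tilde\varpi_{\nu'}^i}{\gamma_\nu\tilde\varpi_\nu^i}\,W_{i,\nu'}\Bigr)_{\nu'},\qquad Z_i'=\bigl(\gamma_{\nu'}\tilde\varpi_{\nu'}^iY_{i,\nu'}\bigr)_{\nu'}.$$
By the binomial formula, all internal integer powers of $z^e/\ell$ lie in $\BB^+$. So $Z_i$ has coordinates in $\BB^+$. Its image over $A$ is $W_{i,\nu}$ in the group $\nu$ and zero in the others.

\emph{The relation modulo $E^{m_1}$.}
Regard \eqref{relation} as an equation in $\BB$. Substitute \eqref{taylor}, Proposition \ref{est}(i) and $\varpi_\nu^i=\tilde\varpi_\nu^i(\varpi_\nu^p/\tilde\varpi_\nu^p)^{s_i}$. The last factor is a polynomial in $s_i$ modulo $E^{m_1}$. After clearing denominators we obtain
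\begin{equation}\label{high}
\sum_\alpha c_\alpha(s_i)Z'_{i,\alpha}\equiv0\pmod{E^{m_1}}.
\end{equation}
Each $c_\alpha$ is a $\BB$-linear combination of functions $\tilde\chi(\xi(s))$. Here $\xi$ runs over a finite list of quasirational series, and the list does not depend on $\tilde\chi$. Modulo $E$, the row $c$ consists of the forms $\gamma_\nu^{-1}\lambda_\nu|_{N_\nu}$, multiplied by a nonzero polynomial. So it suffices to show that $c\equiv0\pmod E$ on $S^*$. Suppose not.

\emph{Choice of $\tilde\chi$.}
Let $P_D$ be the $\Frac R$-space of functions on $S$ spanned by products of at most $D$ series from the list. Its dimension $n_D$ grows at most polynomially. Choose $D\ge2$ with $n_D\le2n_{D-1}$.

Take a basis $\xi_a$ of $P_D$ consisting of such products. Let $\mathfrak b\subset R$ be the ideal generated by all $\det(\xi_a(\sigma_b))$ with $\sigma_b\in S$. Finitely many of these determinants generate it. Let $\Delta$ be one of them with $|\chi(\Delta)|$ maximal, and let $\sigma_b$ be its points. Let $\Xi_a$ be the basis of $P_D$ with $\Xi_a(\sigma_b)=\delta_{ab}$. By Cramer's rule, $\Delta\Xi_a$ is a quasirational series with values in $\mathfrak b$ on $S$. By Lemma \ref{lift}, we can choose $\tilde\chi$ with $\tilde\chi(\mathfrak b/\Delta)\subset\BB^+$.

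By the Artin--Rees lemma, $\mathfrak b\cap(\varepsilon)^m\subset(\varepsilon)^{m_0}\mathfrak b$ for some $m$. Write $\Delta\Xi_a\equiv\sum q_j(s)\beta_j$ modulo $(\varepsilon)^m$, with linearly independent $q_j\in\Q(s)$. Evaluation at points of $S$ shows that we may take $\beta_j\in\mathfrak b$. The remainder is then a bounded function with values in $(\varepsilon)^{m_0}\mathfrak b$. By the open mapping theorem, it is a combination of generators of this ideal with bounded coefficients.

It follows that $\tilde\Xi_a(s):=\tilde\chi(\Xi_a(s))$ lies in $\BB^+$ for all $s\in S^*$. Since $\ord\,\tilde\chi(\varepsilon)\ge1$, its image in $A_{m_0}$ is a rational function of $\bar s$. These rational functions are linearly independent modulo $E$, as we see at the points $\sigma_b$.

The same construction for $P_{D-1}$, applied to $\chi$ only, gives a basis $\Xi'_a$. Every nonzero $L$-linear combination of the $\chi(\Xi_a')$ has a multiple whose reduction modulo infinitesimals is a nonzero rational function on $S$. Hence the product of two such combinations is not the zero function.

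\emph{The determinant.}
Consider the matrix with rows $i$, columns $(a,\alpha)$ and entries $\tilde\Xi_a(s_i)Z_{i,\alpha}$. It has at most $Nn_D$ columns. Let $(v_{a\alpha})$ be a primitive vector over $A$, and choose a group $\nu$ on which it is primitive. Apply Proposition \ref{est}(iii) to $I_\nu$ and $\mu_\alpha=\sum_av_{a\alpha}\tilde\Xi_a$. We find a row whose product with $v$ has order $<m_0$. So all elementary divisors of the matrix over $A$ have order $<m_0$. Therefore some maximal minor is not divisible by $E^{m_0Nn_D+1}$ in $\BB$.

By Proposition \ref{est}(ii), this minor is a $\BB$-multiple of the corresponding minor of $(\tilde\Xi_a(s_i)Z'_{i,\alpha})$. Multiply \eqref{high} by the functions $\tilde\chi(\Xi'_a)$, and expand in the $\tilde\Xi_a$. We get $n_{D-1}$ linear relations modulo $E^{m_1}$ among the columns of the latter matrix. Some $c_\alpha$ is, modulo $E$, a nonzero combination of the $\chi(\Xi_a')$. So these relations are linearly independent modulo $E$. The minor is therefore divisible by $E^{m_1n_{D-1}}$. But $m_1n_{D-1}>m_0Nn_D$, a contradiction.
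\end{proof}

\section{Superelliptic jacobians}\label{proofm}

We return to the polynomials $f,g$, and put $H=f(x)/g(x')$.

\begin{lem}\label{components}
The $c$-eigenspace of $\tau$ in $M(H)$ has dimension $\irr(f,cg)-1$ over $K$. It is spanned by the classes of the components of $f(x)=cg(x')$.
\end{lem}
\begin{proof}
The components form a basis of $H^2_Z(X_H)$ for $Z=\{H=c\}$. So they span the eigenspace, by Lemma \ref{ss} applied to $H/c$. To count relations we may take $K=\C$. The components also form a basis of $\Hom(f_*\C,(cg)_*\C)$, where these are sheaves on $\Gm$. At a nonresonant $\sigma$, the class of a combination of components is, by duality, the induced map on $H^1(\Gm,\,\cdot\otimes t^\sigma)$.

Each of the two sheaves is the sum of one constant sheaf, which contributes nothing, and of middle extensions of nontrivial irreducible local systems. The latter are unramified at $0$. So each has a singular point in $\Gm$ and, by the Euler characteristic formula, has nonzero $H^1$. Thus there is exactly one relation, given by the map between the constant sheaves.
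\end{proof}

Bases of these eigenspaces are jointly linearly independent over $K(s)$. So $d(f,g)\le(n-1)(n'-1)$. By the proof of Lemma \ref{ss}, $d(f,g)$ is the number of punctual composition factors of the $D$-module $\HH^0H_+\mathcal O_{X_H}$, whose Mellin transform is $M(H)$. The same holds with $1/H$ in place of $H$.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that there are counterexamples of degrees $n,n'$ for infinitely many $p$. Each is defined over a finitely generated field, so we may take it over $\overline\Q_\ell$. Choose an ultrafilter on these primes. We get $f,g\in\Omega[x]$, and $d(f,g)$ is the value for almost all of the counterexamples.

The eigenvectors of Lemma \ref{components} remain independent at all but finitely many $s_i$. By Remark \ref{support}, the classes of the $Z$ specialize to multiples of the components of the $u_Z$. So the $u_Z$ span a space of dimension at least $d(f,g)$ over $\Q(\zeta_p)$. We get a contradiction by bounding the whole space by $d(f,g)$.

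Let $u$ be an internal homomorphism that commutes with $\delta_p$. Its class has components $u_i\in M(H)_{s_i}$. They are crystalline and satisfy $\varphi u_i=\ell u_{\ell i}$, because $u$ extends to the abelian schemes. For integers $a,b\ge0$ with $(a+1)/n+(b+1)/n'<1$, put
$$\eta=\eta_{ab}=x^ax'^b\,dx\,dx'/g(x')\in M(1/H).$$
The form $(y'/y)^i\eta$ is holomorphic on $C_{f,p}\times C_{g,p}$ when $s_i$ lies in the interval $I=\bigl((a+1)/n,\ 1-(b+1)/n'\bigr)$. So $\langle u_i,\eta\rangle=0$ for $s_i\in I$.

\emph{Step 1. Passage to $\kk$.}
Call a set $\cc$ of roots of $f$ a \emph{cluster} if, in some affine coordinate $x_\cc$, its elements have absolute value at most $1$, two of them are at distance $1$, and all other roots are infinite. Fix such a coordinate for each cluster. For $\alpha\in\cc$ let $b(\alpha)\in\kk$ be infinitesimally close to $\alpha$. Then $f=\kappa_\cc f_\cc Q_\cc$, where $\kappa_\cc\in\Omega^*$,
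$$f_\cc=\prod_{\alpha\in\cc}(x_\cc-b(\alpha)),\qquad Q_\cc=\prod_{\alpha\in\cc}\Bigl(1-\frac{\varepsilon_\alpha}{x_\cc-b(\alpha)}\Bigr)\prod_{\alpha\notin\cc}(1-\varepsilon_\alpha x_\cc),$$
and the $\varepsilon_\alpha$ are infinitesimal. We claim that the maps $\omega\mapsto(Q_\cc^{s_i}\omega)_\cc$ define an isomorphism
$$H^1_{dR}(y^p=f)\longrightarrow\bigoplus_\cc H^1_{dR}(y^p=\kappa_\cc f_\cc)$$
that respects the crystalline structures and the cup products.

Indeed, the components of the stable reduction of any of these curves correspond to the smallest discs through pairs of finite branch points. Since the reduction is of compact type, the Berthelot--Ogus isomorphism is given by restriction to the tubes of these components \cite{CI}. Each such disc for $f$ is a disc for exactly one $f_\cc$, and all discs for the $f_\cc$ arise in this way. Remove from the $x_\cc$-line small discs of standard radius around the $b(\alpha)$ and $\infty$. Over the remaining region, $Q_\cc^{1/p}$ identifies the two curves. This region contains the tubes of dense open parts of the components in question. Removing the discs does not change the nontrivial eigenspaces in the cohomology of $y^p=\kappa_\cc f_\cc$. This proves the claim.

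Define $\kappa_\dd,g_\dd,Q_\dd$ for the clusters $\dd$ of $g$ in the same way. Group the pairs $(\cc,\dd)$ by the valuation of $\kappa_\dd/\kappa_\cc$ modulo finite numbers. For the pairs in a group $\nu$ we can write
$$\kappa_\dd/\kappa_\cc=\varpi_\nu^p(1+\varepsilon_{\cc\dd})/\kappa_{\cc\dd},$$
with $\kappa_{\cc\dd}\in\kk^*$ and $\varepsilon_{\cc\dd}$ infinitesimal. The functions $h_{\cc\dd}=\kappa_{\cc\dd}f_\cc/g_\dd$ are admissible over $\kk$. After rescaling $y$ and $y'$, the claim turns $u_i$ into a crystalline class $U_i\in\bigoplus M(h_{\cc\dd})_{s_i}$ with $\varphi U_i=\ell U_{\ell i}$. It turns $\eta$ into the vector with components $\varpi_\nu^i\lambda_{\cc\dd}(s_i)$, where
$$\lambda_{\cc\dd}(s)=\bigl((1+\varepsilon_{\cc\dd})Q_\dd/Q_\cc\bigr)^s\,\eta\in M(1/h_{\cc\dd})_s.$$

Expand in powers of the $\varepsilon$, and apply Lemma \ref{reduce}. We see that the coordinates of $\lambda_{\cc\dd}$ are quasirational. Here the variables $X$ are the $b(\alpha)$ and standard multiples of the inverses of their nonzero differences. We divide the $\varepsilon$ by a large standard power of $\ell$ to make the series converge.

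\emph{Step 2. Shifts.}
Theorem \ref{key} now applies. For a standard integer $j$ and almost all $i$, the form $\lambda_\nu(s_i+j)$ kills $N_\nu(s_i+j)$. Since $N_\nu$ is stable under $\tau$, the form $\tau^j\lambda_\nu(s_i+j)$ kills $U_{i,\nu}$. Up to a power of $\varpi_\nu$, it is the component of $H^{-j}\eta$ in the group $\nu$. Hence
\begin{equation}\label{allshifts}
\langle u_i,H^{-j}\eta_{ab}\rangle=0.
\end{equation}
The elements $\tau^j\eta$ of $M(1/H)$ satisfy a linear recurrence over $\Omega[s]$. For all but finitely many $i$, its first and last coefficients have no zero in the internal set $s_i+\Z$. So, for almost all $i$, \eqref{allshifts} holds for all internal integers $j$.

Apply this to a $\Q(\zeta_p)$-basis of homomorphisms $u$. We find an ordinary prime $p$ among our counterexamples, and an integer $0<i<p$, such that \eqref{allshifts} holds at both $i$ and $p-i$, for all $j\in\Z$, all $(a,b)$ and all $u$ in the basis.

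\emph{Step 3. Complex conjugation.}
Embed a field of definition of this counterexample in $\C$. Let $\PP$ be the perverse sheaf on $\Gm$ that corresponds to $\HH^0(1/H)_+\mathcal O_{X_H}$. It has a real structure. Since $X_H$ and $\Gm$ are affine, $M(1/H)_\sigma=H^0(\Gm,\PP\otimes t^\sigma)$, and this functor of $\PP$ is right exact.

Let $\PP'\subset\PP$ correspond to the $D$-submodule generated by the $\eta_{ab}$. Its image in $M(1/H)_\sigma$ is spanned by the $H^{-j}\eta_{ab}$. So $u_i$ and $u_{p-i}$, as linear forms, vanish on the images of $\PP'$. They are complex conjugate up to a constant, because $u$ has a rational cohomology class. Therefore $u_i$ factors through $H^0(\Gm,\mathcal Q\otimes t^{s_i})$, where $\mathcal Q=\PP/(\PP'+\overline{\PP'})$.

The general fibre of $\PP$ is $H^1$ of the curve $g(x')=tf(x)$, $f(x)\ne0$. The forms $\eta_{ab}$ restrict to multiples of $x^ax'^bdx/g'(x')$. These span the holomorphic differentials of the complete curve, since the $(a+1,b+1)$ are the interior lattice points of its Newton triangle. So the fibre of $\PP'+\overline{\PP'}$ contains $H^1$ of the complete curve. Hence $\mathcal Q$ is generically a subquotient of the permutation local system on the punctures.

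The punctures $f=g=0$ are constant. The punctures at infinity are defined over $\C(t^{1/n})$. So each composition factor of $\mathcal Q$ is either punctual or a rank one local system on $\Gm$ of order dividing $n$. The latter have no cohomology after twisting by $t^{s_i}$. There are at most $d(f,g)$ punctual factors. The components $u_i$ of our basis are linearly independent, so the basis has at most $d(f,g)$ elements. This is the required contradiction.
\end{proof}

\section{Complements}\label{compl}

Once the endomorphisms are known, the method of Serre \cite{Se} and Ribet \cite{Ri} determines the semisimple part of the Hodge group. Compare \cite{XZ}, where the Galois group is assumed to be large.

\begin{thm}
Let $n\ge3$ and $p>p_0(n,n)$, and let $f\in\C[x]$ satisfy the irreducibility condition of Corollary \ref{endo}. Then the derived Hodge group of $J(C_{f,p})$ is the special unitary group of its first homology over $\Q(\zeta_p)$. If $f$ has algebraic coefficients, then $J(C_{f,p})$ satisfies the Mumford--Tate conjecture.
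\end{thm}
\begin{proof}
Let $\mathfrak g$ be the Lie algebra of the Mumford--Tate group over $\C$, or of the $\ell$-adic monodromy group over $\C_\ell$ for any prime $\ell$. It is reductive, and its commutant is generated by $\delta_p$; in the second case this uses Faltings's theorem. So it acts irreducibly on each eigenspace $V_i$ of $\delta_p$.

For every $a\in(\Z/p)^*$, the algebra $\mathfrak g$ contains an idempotent whose rank on $V_i$ is $[n\{ai/p\}]$, where braces denote the fractional part. These idempotents come from the conjugates of the Hodge cocharacter, or from the Hodge--Tate cocharacters at the places above $\ell$. Given $i$, we can choose $a$ so that this rank is $1$. An irreducible reductive Lie algebra that contains an idempotent of rank one is the full linear algebra \cite{Se}. So $\mathfrak g$ maps onto $\mathfrak{gl}(V_i)$.

If $i\ne\pm j$, then by Lemma \ref{interval} one of these idempotents is scalar on exactly one of $V_i,V_j$. So $\mathfrak{sl}(V_i)$ and $\mathfrak{sl}(V_j)$ are different simple factors of $\mathfrak g$. Hence $[\mathfrak g,\mathfrak g]=\prod_{0<i<p/2}\mathfrak{sl}(V_i)$ in both cases. The centers of the two Lie algebras correspond for every abelian variety over a number field \cite[Theorem 1.3.1]{Va}.
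\end{proof}

\end{document}
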